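\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\on}{\mathtt{on}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\ok}{\mathtt{ok}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Halt}{\mathrm{Halt}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\imp}{\Rightarrow}

\title{Complete Indexed Predicate Abstraction over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

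\begin{document}
\maketitle

\begin{abstract}
Predicate abstraction with indexed predicates finds the strongest universally quantified inductive invariant over a given set of predicates, provided that it can decide universally quantified formulas. We determine when this proviso can be removed for systems over the integers. The answer depends on a graph that records how index variables flow into terms. If the graph has no edges, quantifier instantiation is complete, but the instances it needs can have non-elementary size. If the graph is acyclic, instantiation can fail for every finite set of instances, yet one quantifier-free query per step computes the strongest invariant. If a cycle is permitted, no sound algorithm is complete. We give the exact complexity of the decidable cases and refine the classification for offsets on index variables.
\end{abstract}

\section{Introduction}

Lahiri and Bryant \cite{LB} developed predicate abstraction with \emph{indexed predicates}, extending the method of Graf and Sa\"{\i}di \cite{GS} along lines also used by Flanagan and Qadeer \cite{FQ}. The user supplies predicates that may contain free index variables. A reachability analysis over their truth values then produces an invariant in which those variables are universally quantified. The main result of \cite{LB} is a completeness theorem: the analysis proves every property that can be strengthened to an inductive invariant of this form.

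That theorem concerns an idealized analysis, each step of which decides a universally quantified formula. The implemented analysis replaces the quantifier by finitely many instances, and it is shown only to be sound. When it fails, the user cannot tell whether the predicates were inadequate, the instances were badly chosen, or no finite set of instances would do.

In this paper we determine when the completeness theorem holds without an assumed decision procedure. We keep the logic CLU of \cite{LB} and its interpretation over the integers. We divide the integers of a model into \emph{sorts}, such as process identifiers, buffer positions and data. The \emph{flow graph} has an edge from $a$ to $b$ when a predicate builds a term of sort $b$ from an index variable of sort $a$. For the class of instances that conform to a given graph, exactly one of three things happens (Theorem~\ref{thm:main}).
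\begin{enumerate}
\item \emph{The graph has no edges.} A computable set of instances makes the algorithm of \cite{LB} complete. With $m$ index variables, its size is a tower of exponentials of height $m+O(1)$, and height $m-O(1)$ is necessary.
\item \emph{The graph has an edge but no cycle.} There are properties that have induction proofs and that no finite set of instances proves. A modified algorithm, using only quantifier-free queries, is complete. It also replaces the tower of the first case by a single exponential.
\item \emph{The graph has a cycle.} The existence of an induction proof is $\Pi^1_1$-complete, and no sound algorithm proves all the properties that have one.
\end{enumerate}
Thus the assumption cannot be removed for all of CLU, and our algorithm removes it for every graph for which this is possible. We show that the acyclic problem is co-2NEXPTIME-complete. It becomes coNEXPTIME-complete when the depth of the graph is bounded, and EXPTIME-complete when the number of index variables is bounded. Finally, we classify the cases in which index variables may carry offsets, as in $P(x+1)$.

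The algorithm instantiates the quantifiers with terms built from fresh symbols, which stand for a sparse sequence of integers tending to $\pm\infty$. Quantifier-free side conditions then guarantee that a solution of the finite query can be stretched to a model on exactly the integers.

\subsection{Related Work}

Over uninterpreted domains, compactness implies that finitely many instances establish any valid induction step; see Feldman et al.\ \cite{FPISS}. If the function symbols are stratified, the instances can be listed in advance \cite{ARS,Kor,Paxos}. Our acyclicity condition is modeled on stratification. Elad and Shoham \cite{ES} relax it for axiomatized orders, and Redondi et al.\ \cite{RCGM} use indexed predicates over finite uninterpreted index sorts. These results do not decide formulas in which every sort must be $(\Z,<)$, where compactness fails.

Over the integers, complete instantiation is known for the array property fragment \cite{BMS}, the almost uninterpreted fragment \cite{GM}, and the fragment of Horbach, Voigt and Weidenbach \cite{HVW}. These allow richer ground arithmetic than CLU, but restrict polarities: $x\le y$ may guard a quantified clause, while $x<y$ may not. Predicate abstraction forms arbitrary Boolean combinations, so even the predicate $i=j$ takes it outside these fragments.

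The closest work to our decision procedure is in model theory. Indiscernibles go back to Ramsey \cite{Ram} and to Ehrenfeucht and Mostowski \cite{EM}. Ressayre \cite{Res} and Finkel and Ressayre \cite{FR} use \emph{special} indiscernibles to decide whether a local sentence has a model of order type $\omega$; see also \cite{Fin}. Section~\ref{sec:probes} adapts their stretching argument to several copies of $\Z$ with offsets, and our conditions (S) and (T) are two-sided versions of theirs. We claim no novelty for that technique. Our contribution is the complete abstraction algorithm, the matching lower bounds, and the two classifications.

Arithmetic with uninterpreted predicates is well known to be highly undecidable \cite{Hal}, and our reductions use the customary counter machines and tilings. Padon et al.\ \cite{PISKS} study the decidability of inferring invariants from infinite languages, whereas here the predicates are fixed and the difficulty lies in a single step. Without index variables, predicate abstraction is PSPACE-complete \cite{LQ}.

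\section{Notation}

CLU expressions are built from Boolean, integer, function and predicate symbols. The operations are the Boolean connectives, the comparisons $=$ and $<$, the addition of an integer constant (an \emph{offset}), the conditional $\mathit{ITE}$, and lambda abstraction over integers. All interpretations are over $\Z$, and ``model'' and ``satisfiable'' are understood accordingly.

A \emph{term} is an integer expression. An \emph{atom} is a Boolean symbol, a comparison, or a predicate application. The terms and atoms \emph{of} an expression include all nested ones. We remove lambdas by $\beta$-reduction, write offsets as repeated $+1$ or $-1$, and measure size with common subexpressions shared. We write $E[\pi]$ for the result of applying a substitution $\pi$ to $E$. Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

A \emph{sorting} assigns a sort to each integer symbol, each argument position, and each function result. An expression is \emph{well-sorted} if its arguments have the prescribed sorts and the two sides of each comparison, and the two branches of each $\mathit{ITE}$, have a common sort. Offsets preserve sorts. Every sort denotes $\Z$, so sorting does not change the meaning of an expression. Every expression is well-sorted with one sort, and the finest sorting is obtained by merging positions only when these rules require it.

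\section{System Model}

We recall the setting of \cite{LB}. A system has state symbols $\V$ and input symbols $\I$. It has initial-state expressions $q^0$ over auxiliary symbols with arbitrary values, and next-state expressions $\delta$ over $\V\cup\I$. A state is an interpretation of $\V$. Let $Q_0$ be the set of initial states and $N_C$ the successor operation on sets of states.

There are $m\ge1$ index variables $\X$ and $k$ predicate names $\Pd$. For each $p\in\Pd$, the predicate $\phi_p$ is a formula over $\V\cup\X$. We assume that conditionals in the predicates have been expanded into Boolean combinations. A term is \emph{ground} if it contains no index variable. For a Boolean formula $\psi$ over $\Pd$, let $\psi^*$ be the result of replacing each $p$ by $\phi_p$. An \emph{instance} consists of a system, predicates, and a property $\psi$. We write $n$ for its size.

An abstract state is a truth assignment to $\Pd$. The abstraction $\alpha(s)$ of a state $s$ is the set of abstract states obtained by evaluating $\phi$ in $s$ at all values of $\X$, and $\alpha$ extends to sets by union. Put
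\[
\gamma(S)=\{s\mid\alpha(s)\subseteq S\},\qquad N_A(S)=\alpha(N_C(\gamma(S))).
\]
The set $R_A$ is the limit of the sequence $R^0=\alpha(Q_0)$, $R^{i+1}=R^i\cup N_A(R^i)$.

We say that $\psi$ \emph{has an induction proof} if some $\chi$ over $\Pd$ implies $\psi$, and $\forall\X\,\chi^*$ holds initially and is preserved by every transition.

\begin{theorem}[{\cite[Theorem 7.8 and Corollary 7.9]{LB}}]\label{thm:LB}
A property $\psi$ has an induction proof if and only if it holds throughout $R_A$. If $\rho$ describes $R_A$, then $\forall\X\,\rho^*$ is the strongest inductive invariant of the form $\forall\X\,\chi^*$.
\end{theorem}

Computing $R^0$ takes a quantifier-free query. For the later steps, let $\Y$ be a fresh copy of $\X$, regarded as ordinary integer symbols, and put
\[
\theta\;=\;\bigwedge_{p\in\Pd}\bigl(p\Leftrightarrow\phi_p[\delta/\V][\Y/\X]\bigr).
\]
This formula has size $O(n^2)$. If $\rho$ describes $S$, then $N_A(S)$ consists of the assignments to $\Pd$ that extend to models of
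\begin{equation}\label{eq:step}
\theta\land\forall\X\,\eta,\qquad\text{where }\eta=\rho^*.
\end{equation}
The algorithm of \cite{LB} chooses a finite set $\Pi$ of substitutions of terms over $\V\cup\I\cup\Y$ for $\X$. It replaces $\forall\X\,\eta$ by $\bigwedge_{\pi\in\Pi}\eta[\pi]$ and computes a set $R_\Pi\supseteq R_A$. We say that $\Pi$ \emph{proves} $\psi$ if $\psi$ holds throughout $R_\Pi$.

One family of systems will supply most of our examples. Given a formula $\Theta$ with index variables $\X$, the system $\Sys(\Theta)$ holds the other symbols of $\Theta$ as immutable state with arbitrary initial values. It also has Boolean state symbols $\on$ and $\err$, both initially false, with $\delta_{\on}=\delta_{\err}=\on$. The predicates are $\phi_p=(\on\imp\Theta)$ and $\err$, and the property is $\neg\err$.

\begin{proposition}\label{prop:sys}
In $\Sys(\Theta)$, the property has an induction proof if and only if $\forall\X\,\Theta$ is unsatisfiable. If $\bigwedge_{\pi\in\Pi}\Theta[\pi]$ has a model with $\on$ true and $\err$ false, then $\Pi$ does not prove the property.
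\end{proposition}

\begin{proof}
The only initial abstract state is $p\land\neg\err$. It concretizes to the states in which $\err$ is false and either $\on$ is false or $\forall\X\,\Theta$ holds. If $\forall\X\,\Theta$ is unsatisfiable, $\on$ is false in all these states, and their successors give no new abstract state. Otherwise one of them has $\on$ true, and its successor has $\err$ true. The last argument applies equally when the quantifier is replaced by its instances.
\end{proof}

Our running example is $\Sys(\Theta_0)$, where
\[
\Theta_0\;=\;\bigl(x<y\imp f(x)<f(y)\bigr)\land f(x)<c .
\]
A strictly increasing function on $\Z$ is unbounded above, so its property has an induction proof.

\section{Flow Graphs}

An instance is \emph{well-sorted} if its predicates and next-state expressions are, with each $\delta_v$ having the same type as $v$. The initial-state expressions are unrestricted.

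\begin{definition}
The \emph{flow graph} has the sorts as vertices. It has an edge $a\to b$ if some term of the predicates has sort $b$, is not itself an index variable, and contains an index variable of sort $a$. If the graph is acyclic, its \emph{depth} $d$ is the number of edges in a longest path. For a finite nonempty directed graph $G$, the class $\mathcal K(G)$ consists of the well-sorted instances whose flow graph is a subgraph of $G$.
\end{definition}

Ground terms contribute no edges, and neither does $\delta$. The transitions may therefore follow pointers or apply a function repeatedly. Predicate applications of any arity and comparisons of either polarity also contribute no edges. The term $f(x)+1$ gives the same edge as $f(x)$, whereas $x+1$ gives a loop. Every edge starts at the sort of an index variable, so $d\le m$.

In the running example, $x$ and $y$ have sort $a$, while $f(x)$ and $c$ have sort $b$. The only edge is $a\to b$.

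\section{Instantiation with Probes}\label{sec:probes}

In this section the flow graph is acyclic, $\eta$ is any Boolean combination of the predicates, and $\theta$ is any well-sorted quantifier-free formula without index variables. Put
\[
w=m^{d+1},\qquad \nu=3w .
\]
For each sort $a$ and each \emph{level} $i\ge1$, introduce new integer symbols $g^-_{a,i}$ and $g^+_{a,i}$ of sort $a$, called \emph{probes}. The \emph{support} of an expression is the set of levels of its probes.

Let $U$ be the least set that contains the probes and the terms of $\theta$, and that contains $t[\pi]$ whenever $t$ is a term of $\phi$ and $\pi:\X\to U$ respects sorts. It is closed under subterms. Substitutions in this section are always of this kind. Let $\A$ consist of the comparisons between terms of $U$ of equal sort, the atoms of $\theta$, and the instances of the atoms of $\phi$.

\begin{proposition}\label{prop:size}
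Each term of $U$ has at most $m^d$ levels in its support, and each instance of $\eta$ or of an atom of $\phi$ has at most $w$. For every $l$, only finitely many terms and atoms have support in $[1,l]$. If $\theta$ has size $n^{O(1)}$, their number for $l=\nu$ is $(nw)^{O(w)}$.
\end{proposition}

\begin{proof}
Let the height of a sort be the length of a longest path ending there. Apart from the probes and the ground terms of $\theta$ and $\phi$, each term of $U$ is obtained from a term of $\phi$ by substituting at most $m$ terms whose sorts have smaller height. By induction, a term whose sort has height $h$ involves at most $m^h$ levels.

Let $D_h$ count the terms with support in $[1,l]$ and sort of height at most $h$. Let $B$ count the ground terms of $\theta$ and $\phi$ together with the probes of level at most $l$. Then $D_0\le B$ and $D_{h+1}\le B+nD_h^m$. Since $d\le m$, this gives $D_d\le(2nB)^{O(m^d)}$. Each atom outside $\theta$ is determined by a comparison or an atom of $\phi$ together with at most $\max(2,m)$ terms.
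\end{proof}

If $h$ is strictly increasing on the support of $E$, let $E^h$ be obtained by renaming the levels according to $h$. The \emph{normal form} $\overline E$ is the renaming whose support is an initial segment of the levels. Both $U$ and $\A$ are closed under renaming. We use three families of side conditions, in which $u\in U$ has sort $a$.
\begin{itemize}
\item[(I)] $A\Leftrightarrow\overline A$, for each $A\in\A$.
\item[(S)] $g^-_{a,l}<u<g^+_{a,l}$, whenever all levels of $u$ are less than $l$.
\item[(T)] $g^-_{a,l}<u<g^+_{a,l}\;\imp\;u=u^h$, whenever $h$ is strictly increasing on the support of $u$ together with $l$, and fixes those of these levels that are at most $l$.
\end{itemize}
Condition (I) says that the levels are indiscernible, and (S) says that each level surrounds everything built from earlier ones. Condition (T) says that a term trapped inside level $l$ does not depend on the choice of later levels.

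\begin{lemma}\label{lem:extract}
Every interpretation of the symbols of $\theta$ and $\phi$ extends to the probes so that all of (I), (S) and (T) hold.
\end{lemma}

\begin{proof}
Color each set $\{j_1<\dots<j_\nu\}$ of positive integers by the truth values that the atoms with support in $[1,\nu]$ take when $g^\pm_{a,i}=\pm j_i$. There are finitely many colors, so Ramsey's theorem gives an infinite homogeneous set $\{j_1<j_2<\cdots\}$. Interpret $g^\pm_{a,i}$ as $\pm j_i$ for all $i$. The support of an atom can be extended to $\nu$ levels by appending larger ones. Homogeneity then gives (I).

For (S), the inequalities hold with $l$ replaced by a sufficiently large level. This replacement does not change their normal forms.

For (T), suppose that $g^-_{a,l}<u<g^+_{a,l}$ and that $u$ has $r\ge1$ levels above $l$; the case $r=0$ is trivial. For an $r$-element set $J$ of levels above $l$, let $u_J$ result from moving these levels to $J$. By (I), all $u_J$ lie in the same finite interval. Write $J<J'$ for $\max J<\min J'$. In an infinite sequence $J_1<J_2<\cdots$, two sets give the same value. By (I), therefore, $u_J=u_{J'}$ whenever $J<J'$. Any two sets lie below a common third, so all $u_J$ are equal.
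\end{proof}

For the converse we work with truth assignments to $\A$. An assignment is \emph{lawful} if it satisfies the following.
\begin{itemize}
\item[(L1)] On each sort, $=$ is an equivalence relation and $<$ is a strict linear order on its classes.
\item[(L2)] Two applications in $U$ of one function symbol to equal arguments are equal. Two applications in $\A$ of one predicate symbol to equal arguments have the same truth value.
\item[(L3)] If $u+1\in U$, then $u<u+1$ and no term lies strictly between them. The symmetric condition holds for $u-1$.
\item[(L4)] A term $\mathit{ITE}(B,u,v)\in U$ equals $u$ if $B$ is true, and $v$ otherwise.
\end{itemize}
Each instance of a law is a valid formula involving at most three terms, or two predicate applications, and their subexpressions. Its support thus has at most $\nu$ levels.

\begin{lemma}\label{lem:realize}
Suppose that a lawful assignment orders the classes of each sort like $\Z$. Then some interpretation gives each atom its assigned value and makes every integer the value of a term of each sort.
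\end{lemma}

\begin{proof}
For each sort choose an order isomorphism $\iota$ from its classes to $\Z$. Give Boolean symbols their assigned values, and give each integer symbol $c\in U$ the value $\iota(c)$. For $f(u_1,\dots,u_r)\in U$, set
\[
f(\iota u_1,\dots,\iota u_r)=\iota f(u_1,\dots,u_r),
\]
and define predicates in the same way from their assigned values. By (L2) this is consistent. Choose the remaining values arbitrarily. Induction on expressions shows that each $u\in U$ evaluates to $\iota u$ and each atom to its assigned value. It uses (L1) for comparisons, (L3) for offsets, and (L4) for conditionals.
\end{proof}

The same proof realizes a lawful assignment on a finite, subterm-closed set of terms, by mapping the classes of each sort to consecutive integers.

\begin{lemma}\label{lem:order}
A lawful assignment satisfying (S) and (T) orders the classes of each sort like $\Z$.
\end{lemma}

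\begin{proof}
By (S), every term of sort $a$ lies strictly between $g^-_{a,l}$ and $g^+_{a,l}$ for all large $l$. In particular the order has no endpoints. By (T), a term in this interval equals one whose levels above $l$ are $l+1,l+2,\dots$, and which therefore has support in $[1,l+w]$. There are finitely many such terms. A nonempty linear order with finite intervals and no endpoints is isomorphic to $\Z$.
\end{proof}

Let $\Delta$ be the conjunction of the formulas (I), (S) and (T) with support in $[1,\nu]$. Let $\Pi_\nu$ be the set of substitutions whose terms have support in $[1,\nu]$. Define the quantifier-free formula
\begin{equation}\label{eq:query}
\mathcal Q(\eta)\;=\;\theta\land\Delta\land\bigwedge_{\pi\in\Pi_\nu}\eta[\pi].
\end{equation}

\begin{theorem}\label{thm:probe}
An assignment to the Boolean symbols extends to a model of $\theta\land\forall\X\,\eta$ if and only if it extends to a model of $\mathcal Q(\eta)$.
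\end{theorem}

\begin{proof}
The forward direction is Lemma~\ref{lem:extract}. Conversely, let $\sigma$ satisfy $\mathcal Q(\eta)$, and assign to each $A\in\A$ the value of $\overline A$ under $\sigma$.

Let $B$ be a Boolean combination of atoms whose support has at most $\nu$ levels. Each atom of $\overline B$ has support in $[1,\nu]$ and has the same normal form as the corresponding atom of $B$. Since $\sigma$ satisfies (I) on $[1,\nu]$, our assignment gives $B$ the value that $\sigma$ gives $\overline B$.

Now take $B$ to be $\theta$, an instance $\eta[\pi]$, a formula (S) or (T), or an instance of a law. Its support has at most $\nu$ levels; for (T) the bound is $2w+1$. Each of these families is closed under renaming, so $\overline B$ is either a conjunct of $\mathcal Q(\eta)$ or valid. Hence the assignment satisfies $B$.

Lemmas~\ref{lem:order} and~\ref{lem:realize} now give a model of $\theta$ and of all $\eta[\pi]$, with the original Boolean values. Every integer of every sort is the value of a term, so this model satisfies $\forall\X\,\eta$.
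\end{proof}

In the running example, write $u_i=f(g^+_{a,i})$. Condition (S) and the instances of $\Theta_0$ give
\[
g^-_{b,2}<u_1<u_3<u_4<c<g^+_{b,2}.
\]
Condition (T) with $l=2$ then gives $u_3=u_4$, a contradiction.

\section{Symbolic Formulation of Reachability Analysis}

Let $\rho^0$ describe $R^0$, and iterate
\[
\rho^{i+1}\;=\;\rho^i\lor\exists\,\mathcal Q\bigl((\rho^i)^*\bigr),
\]
where $\exists$ binds all symbols except $\Pd$. This is the same projection of a quantifier-free CLU formula that \cite{LB} computes by SAT or BDD methods. Neither $\Delta$ nor $\Pi_\nu$ depends on $i$.

\begin{theorem}\label{thm:complete}
For a well-sorted instance with an acyclic flow graph, this iteration converges within $2^k$ steps to a formula describing $R_A$. It therefore computes the strongest inductive invariant over the predicates, and proves exactly the properties that have induction proofs. Each query has size $(nw)^{O(w)}\cdot|\rho^i|$.
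\end{theorem}

\begin{proof}
By (\ref{eq:step}) and Theorem~\ref{thm:probe}, $\rho^i$ describes $R^i$. These sets increase within a set of size $2^k$, and Theorem~\ref{thm:LB} applies to their limit. The size bound follows from Proposition~\ref{prop:size}, since a term has at most $2^\nu$ renamings within $[1,\nu]$.
\end{proof}

\section{Limits of Quantifier Instantiation}

We next ask when the side conditions can be dropped, so that the algorithm of \cite{LB} is complete as it stands. Our lower bounds allow arbitrary terms in $\Pi$, including conditional and ill-sorted ones.

\begin{theorem}\label{thm:noedge}
If the flow graph has no edges, one can compute a set $\Pi$ of size at most $\exp_{m+O(1)}(n)$ with $R_\Pi=R_A$.
\end{theorem}

\begin{proof}
Merging all sorts creates no edge, so assume there is one sort. Then $d=0$ and $\nu=3m$. The set $U$ consists of the probes and the set $T$ of ground terms of $\theta$ and $\phi$, which we may assume nonempty.

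Let $c$ be the number of truth assignments to the predicate applications in $\A$ with support in $[1,m]$, so that $c\le2^{n^{O(m)}}$. Choose $K$ such that every $c$-coloring of the $m$-subsets of $[1,K]$ has a homogeneous set of size $4m$. The Erd\H{o}s--Rado bound \cite{ER} permits $K\le\exp_{m+O(1)}(n)$. Let $\Pi$ contain all substitutions of terms $t+j$ with $t\in T$ and $|j|\le K$.

Consider a model of $\theta\land\bigwedge_{\pi\in\Pi}\eta[\pi]$, and let $\lo$ and $\hi$ be the least and greatest values of terms in $T$. Color $\{j_1<\dots<j_m\}$ by the values of those predicate applications when
\[
g^-_i=\lo-j_i,\qquad g^+_i=\hi+j_i .
\]
Take a homogeneous set $j_1<\dots<j_{4m}$ and interpret the probes of the first $3m$ levels by the same equations.

Condition (I) holds for predicate applications by homogeneity, the last $m$ elements serving to pad their supports. It holds for comparisons by the placement of the probes, and so does (S). Condition (T) holds because a term strictly between $g^-_l$ and $g^+_l$ has all its levels below $l$. Each probe has the value of a term $t+j$, so all the instances in (\ref{eq:query}) hold. By Theorem~\ref{thm:probe}, the values of $\Pd$ extend to a model of (\ref{eq:step}). Thus every step computed with $\Pi$ is exact.
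\end{proof}

\begin{theorem}\label{thm:tower}
For each $m\ge2$ there is an instance of size $O(m)$, with $m$ index variables and no edges, whose property has an induction proof and is proved only by sets $\Pi$ with more than $\exp_{m-2}(1)$ distinct terms. This holds even if an offset of any magnitude counts as one operation.
\end{theorem}

\begin{proof}
Let $r=m-1$. Three $r$-ary predicate symbols encode a coloring $\kappa$ of $r$-tuples with eight colors. Take $\Sys(\Theta)$ for
\[
\Theta\;=\;\bigl(x_0<\dots<x_r\;\imp\;\kappa(x_0,\dots,x_{r-1})\ne\kappa(x_1,\dots,x_r)\bigr).
\]
By Ramsey's theorem, $\forall\X\,\Theta$ is unsatisfiable.

Put $T_1=8$ and $T_{j+1}=2^{T_j/2}$, so that $T_j\ge4\exp_j(1)$. We claim that $\Theta$ can be satisfied on any set of at most $T_r$ integers. This is the familiar coloring of shift graphs, obtained by the color reduction of Cole and Vishkin \cite{CV}. Start by giving the points distinct colors. Suppose that the increasing $j$-tuples have been colored with $T_{i+1}$ colors so that the first and last $j$ entries of any increasing $(j+1)$-tuple get different colors. Write the colors as bit strings of length $T_i/2$. Color a $(j+1)$-tuple by the first position at which these two strings differ, together with the bit of the first string there. This uses $T_i$ colors. If the first and last $j+1$ entries of an increasing $(j+2)$-tuple got the same pair (position, bit), the string of the middle $j$ entries would both have and not have that bit at that position. After $r-1$ rounds we have the claim.

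Suppose that $\Pi$ has $s\le\exp_{m-2}(1)$ distinct terms. Set all integer symbols to $0$. There are no function symbols, so however the conditionals evaluate, each term equals the sum of a subset of at most $s$ offsets. There are at most $2^s\le T_r$ such sums. Choosing $\kappa$ on them by the claim satisfies every instance. Proposition~\ref{prop:sys} completes the proof.
\end{proof}

On these examples the query (\ref{eq:query}) has size only $2^{O(m\log m)}$. With one edge, no amount of instantiation is enough.

\begin{proposition}\label{prop:oneedge}
No finite $\Pi$ proves the property of $\Sys(\Theta_0)$.
\end{proposition}

\begin{proof}
Let $B$ be the size of $\Pi$. Set all integer symbols to $0$ and put $f(u)=u-B-1$. Since $f$ lowers its argument, every term of $\Pi$ has value at most $B$. The function $f$ is strictly increasing and is negative at all these values. Hence all the instances of $\Theta_0$ hold, and Proposition~\ref{prop:sys} applies.
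\end{proof}

\section{Cyclic Flow Graphs}

Let $M$ be a two-counter machine. We record a computation in unary functions $q,c_1,c_2$, which map a position to an instruction number and two counter values. These values are measured from an integer symbol $o$. Let $\Init(z)$ say that all three functions equal $o$ at $z$, and let $\Halt(e)$ say that $q(e)$ is the halting instruction. Let $\Step(x,y)$ say that the configuration at $y$ follows that at $x$. It is a disjunction over the instructions, built from atoms such as $c_1(x)=o$ and $c_1(y)=c_1(x)+1$. With a further function symbol $s$, put
\[
\Step(x)\;=\;\bigl(s(x)-1=x\bigr)\land\Step(x,s(x)).
\]
No offset in these formulas is applied to an index variable.

Formulas of this kind can be placed on any cycle $a_0\to a_1\to\dots\to a_\ell=a_0$. Give all their terms the sort $a_0$, and replace each function symbol by a composite $f_\ell\circ\dots\circ f_1$ of new symbols $f_j:a_{j-1}\to a_j$. Every function on $\Z$ is such a composite. Within a predicate, work from the inside out and replace each argument $t$ that is neither ground nor a variable by a new index variable $y_t$. Add the equations $y_t=t$ as hypotheses of the predicate. Universal quantification over the new variables recovers the old predicate. Every term that is neither ground nor a variable now has the form $f_j(y)+c$, so the flow graph lies within the cycle. If $\ell=1$, no new variables are needed.

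\begin{theorem}\label{thm:cycle}
Suppose that $G$ has a cycle.
\begin{enumerate}
\item The existence of an induction proof is $\Pi^1_1$-complete on $\mathcal K(G)$.
\item Every algorithm that reports only true invariants fails to report some property in $\mathcal K(G)$ that has an induction proof.
\end{enumerate}
If $G$ has a loop, one index variable suffices for both statements.
\end{theorem}

\begin{proof}
(1) There are finitely many candidates $\chi$, and inductiveness is an arithmetical condition quantified over all interpretations. The problem is thus in $\Pi^1_1$. It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine, started with empty counters, can visit its initial instruction infinitely often \cite{AH}. Such a computation exists exactly when
\[
\forall x\;\Bigl(\Init(z)\land\bigl(z\le x\imp\Step(x)\land x<r(x)\land q(r(x))=o\bigr)\Bigr)
\]
is satisfiable, where $r$ is a new function symbol. Place the formula on the cycle and apply Proposition~\ref{prop:sys}.

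(2) Let $M$ be deterministic. Consider a system in which $z,o,q,c_1,c_2,s$ are immutable and arbitrary. It has a pointer $e$, initially $z$, and a flag $\ok$, initially $\Init(z)$. The transitions are $\delta_e=e+1$ and $\delta_{\ok}=\ok\land\Step(e)$. The predicates are
\[
\phi_p=\Bigl(\ok\imp z\le e\land\Init(z)\land\bigl(z\le x<e\imp\Step(x)\bigr)\Bigr),
\qquad \phi_h=\ok\land\Halt(e),
\]
and the property is $\neg h$. Place the instance on the cycle.

If $M$ halts, the functions can record its computation, and the property is false. Suppose that $M$ does not halt. The formula $\forall\X\,\phi_p$ is inductive. It also implies $\neg\phi_h$, because when $\ok$ holds the positions from $z$ to $e$ record a computation of $M$. So $p\land\neg h$ gives an induction proof. A sound algorithm reporting all these properties would semidecide nonhalting.
\end{proof}

The second statement does not depend on using complicated predicates. Its proof is unchanged if the predicates are the atoms of $\phi_p$ and $\phi_h$.

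We can now state the classification.

\begin{theorem}\label{thm:main}
Let $G$ be a finite nonempty directed graph.
\begin{enumerate}
\item Every instance in $\mathcal K(G)$ has a finite $\Pi$ with $R_\Pi=R_A$ if and only if $G$ has no edges. The worst-case size of such a $\Pi$ is then a tower of height $m\pm O(1)$.
\item Some sound algorithm proves every property in $\mathcal K(G)$ that has an induction proof if and only if $G$ is acyclic. In that case $R_A$ is computed by at most $2^k+1$ projections of quantifier-free CLU formulas.
\item If $G$ has a cycle, the existence of an induction proof is $\Pi^1_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:noedge} and~\ref{thm:tower} and Proposition~\ref{prop:oneedge}, since the running example fits any edge, including a loop. Parts (2) and (3) follow from Theorems~\ref{thm:complete} and~\ref{thm:cycle}.
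\end{proof}

The requirement that the transitions respect the sorts is also necessary.

\begin{proposition}
If $\delta$ may compare integer symbols of different sorts, the existence of an induction proof is undecidable even for the flow graph $a\to b$.
\end{proposition}

\begin{proof}
Let positions have sort $a$, and let $z',e'$ and all function values have sort $b$. Let $\Theta$ be the conjunction of $z\le e$, $\Init(z)$, $\Halt(e)$ and
\begin{gather*}
x<y\imp f(x)<f(y),\qquad z\le x\le e\imp z'\le f(x)\le e',\\
z\le x<e\land f(y)=f(x)+1\imp\Step(x,y).
\end{gather*}
Change $\Sys(\Theta)$ so that $\delta_{\err}=\on\land(z=z')\land(e=e')$. Under these two equations, $f$ must be the identity on $[z,e]$, and the last conjunct relates consecutive positions. Thus $\forall\X\,\Theta$ is consistent with the equations exactly when $M$ halts. The proof of Proposition~\ref{prop:sys} now applies.
\end{proof}

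\section{Complexity}

\begin{theorem}\label{thm:complexity}
For well-sorted instances with acyclic flow graphs, the existence of an induction proof is
\begin{enumerate}
\item EXPTIME-complete for each fixed bound $m\ge1$ on the number of index variables;
\item coNEXPTIME-complete for each fixed bound $d\ge0$ on the depth;
\item co-2NEXPTIME-complete in general.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} A query is satisfiable exactly when a lawful assignment to its atoms and to the comparisons among its terms satisfies it. There are $(nw)^{O(w)}$ of these. For fixed $m$, this number is polynomial because $d\le m$. We can then enumerate all assignments in each of the $2^k$ steps in exponential time.

In general, $\psi$ fails in $R_A$ exactly when there is a sequence of at most $2^k$ abstract states, ending in a violation of $\psi$, each of which lies in $R^0$ or in $N_A$ of the set of its predecessors. Guess the sequence and a lawful assignment for each member. Checking them takes time $2^{O(n)}(nw)^{O(w)}$. This is exponential for fixed $d$ and doubly exponential in general.

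\emph{Hardness in (1).} Acceptance by alternating polynomial-space machines is EXPTIME-hard \cite{CKS}. Encode configurations as $k$-bit strings, with a unique accepting configuration $u_0$. Let the formula $D(u,v,u')$ say that $u'$ is universal with successors $u,v$, or existential with successor $u=v$. The machine accepts exactly when its initial configuration is derivable from $u_0$ by the rule $D$.

Take an array $F$ of $k$-bit strings, stored in $k$ unary predicate symbols and initially constant at $u_0$. The inputs are positions $i,j,l$ and a string $u'$. If $D(F(i),F(j),u')$ holds, the step writes $u'$ at $l$; otherwise it changes nothing. The predicates are the bits of $F(x)$. Then $\gamma(S)$ consists of the arrays with entries in $S$, and $N_A(S)$ adds to $S$ its immediate consequences. So $R_A$ is the set of derivable strings. Let $\psi$ exclude the initial configuration.

\emph{Hardness in (2).} Satisfiability of relational $\exists^*\forall^*$ sentences without equality is NEXPTIME-hard \cite{Lew}. By duplicating elements, a satisfiable sentence of this kind has a model with domain $\Z$. Turn its existential variables into integer symbols and apply Proposition~\ref{prop:sys}. The flow graph has no edges.

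\emph{Hardness in (3).} Given $d$ in unary, a set of Wang tiles and a corner tile, it is 2NEXPTIME-hard to decide whether the square of side $2^{2^d}$ can be tiled. This is the standard encoding of computations by tiles \cite{vEB}. Use sorts $a_0,\dots,a_d$, with symbols $\lo_j,\hi_j$ and a binary predicate $S_j$ on $a_j$, and binary functions $f_j$ from $a_{j-1}$ to $a_j$. Assert $S_0(\lo_0,\hi_0)$ and, for $1\le j\le d$,
\begin{gather*}
\lo_j=f_j(\lo_{j-1},\lo_{j-1}),\qquad \hi_j=f_j(\hi_{j-1},\hi_{j-1}),\\
S_{j-1}(y,y')\imp S_j\bigl(f_j(x,y),f_j(x,y')\bigr),\\
S_{j-1}(x,x')\imp S_j\bigl(f_j(x,\hi_{j-1}),f_j(x',\lo_{j-1})\bigr).
\end{gather*}
Assert also $S_d(x,x')\imp x<x'$. Using one binary predicate per tile, assert that each point of $[\lo_d,\hi_d]^2$ has exactly one tile, that $(\lo_d,\lo_d)$ has the corner tile, and that tiles in this square match along $S_d$ in each coordinate.

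In any model there is an $S_j$-chain with $2^{2^j}$ entries from $\lo_j$ to $\hi_j$. It is obtained by applying $f_j$ to the pairs from the previous chain in lexicographic order. The last chain is increasing, so it yields a tiling. Conversely, a tiling gives a model with $S_j$ the successor relation, $\lo_j=0$, $\hi_j=2^{2^j}-1$ and $f_j(x,y)=2^{2^{j-1}}x+y$. The flow graph is a path. Apply Proposition~\ref{prop:sys}.
\end{proof}

\section{Offsets on Index Variables}

An offset on an index variable is a loop of a special kind, and it is sometimes harmless. Let $G$ be acyclic and let $C$ be a set of its sorts. Call an index variable a \emph{counter} if its sort is in $C$. A \emph{counter term} is a term $x+c$ with $x$ a counter and $c$ possibly zero. Consider the well-sorted instances whose flow graph lies within $G$ when the loops contributed by counter terms are ignored. We distinguish three restrictions on the predicate applications in $\phi$.

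\begin{theorem}\label{thm:offset}
The existence of an induction proof is decidable exactly in the following cases, and in these cases $R_A$ is computable.
\begin{center}
\begin{tabular}{cll}
\hline
 & An application with a counter term as an argument & Decidable if and only if\\
\hline
(a) & must be unary & no edge starts in $C$\\
(b) & must have only one such argument & no edge starts or ends in $C$\\
(c) & is unrestricted & $C$ is empty\\
\hline
\end{tabular}
\end{center}
\end{theorem}

By (\ref{eq:step}) and Proposition~\ref{prop:sys}, it suffices to consider the satisfiability of $\theta\land\forall\X\,\eta$. We prove the two positive statements first.

\begin{lemma}\label{lem:unary}
Satisfiability is decidable in case (a) if no edge starts in $C$.
\end{lemma}

\begin{proof}
We remove the offsets from one sort $a\in C$ at a time. Its variables $\bar x$ occur only in counter terms, which are either compared with other terms or passed to unary predicate symbols. An interpretation of the unary predicate symbols on $a$ is a two-way infinite word. Let $t_1,\dots,t_r$ be the terms of $\eta$ of sort $a$ that do not contain $\bar x$; we may assume $r\ge1$. Splitting cases on the atoms without $\bar x$ turns $\forall\bar x\,\eta$ into a Boolean combination of those atoms and first-order statements about the word with parameters $t_1,\dots,t_r$.

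We use the composition theorem for words \cite{Tho}. The \emph{type} of a word is the set of first-order sentences of a fixed quantifier rank that it satisfies. There are finitely many types, and the types of finite words can be listed. The type of a concatenation, and of a one-way infinite concatenation of words of one type, is computable from the types of the factors. For a sufficiently large computable rank, our statements are computably determined by the order of the $t_i$ and the types of the pieces obtained by cutting the word just before each $t_i$. We take the rank large enough that a type also determines the first letter and whether the length is one.

Using new predicate symbols, encode type-valued maps $\mu(u,v)$, $L(u)$ and $R(u)$. They are intended to describe $[u,v)$, $(-\infty,u)$ and $[u,\infty)$. Replace $\forall\bar x\,\eta$ by the quantifier-free formula that evaluates it from these maps at the $t_i$. Add the following universal conditions.
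\begin{enumerate}
\item For $u<v$, $\mu(u,v)$ is the type of a nonempty finite word beginning with the letter at $u$, and $R(u)=\mu(u,v)R(v)$ and $L(v)=L(u)\mu(u,v)$. For $u<v<v'$, $\mu(u,v')=\mu(u,v)\mu(v,v')$.
\item If $t+1$ is a term of $\theta$ or $\eta$ of sort $a$ without $\bar x$, then $\mu(t,t+1)$ is the type of a single letter. The same holds for $\mu(t-1,t)$ when $t-1$ is such a term.
\item On a new sort take a symbol $j_0$ and a function $h$ into $a$, and encode a type $\tau$ by Boolean symbols. For $j_0\le j<j'$, require $h(j)<h(j')$, $\mu(h(j),h(j'))=\tau$ and $R(h(j))=\tau^\omega$. Add the mirror image of this condition for $L$, with its own function and type.
\end{enumerate}
A model of the old formula gives a model of the new one, with Ramsey's theorem for pairs supplying (3).

Conversely, take a model of the new formula and replace each position $u$ by a word of type $\mu(u,u+1)$. Let $\iota(u)$ be the first position of this block in the resulting word. Transport the other symbols along $\iota$, extending them arbitrarily outside its image. By (1), the interval $[\iota u,\iota v)$ has type $\mu(u,v)$, and the letter at $\iota u$ is the old letter at $u$. By (3), $R$ and $L$ give the true types of the tails at positions arbitrarily far to the right and left respectively. By (1) they then do so at every $\iota u$. By (2), the values of the terms of sort $a$ without $\bar x$ are transported by $\iota$. The atoms without $\bar x$ therefore keep their values, and the old formula holds.

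The new formula has no offsets on variables of sort $a$, and its only new edge comes from the new sort. The remaining counters still obey (a). After treating all of $C$, apply Theorem~\ref{thm:probe}.
\end{proof}

\begin{lemma}\label{lem:mixed}
Satisfiability is decidable in case (b) if no edge starts or ends in $C$.
\end{lemma}

\begin{proof}
Counters occur in no terms other than counter terms, and every other term with sort in $C$ is ground. Define $U$ and $\A$ as in Section~\ref{sec:probes}, with one change: a sort in $C$ has a numeral for every integer in place of probes. Counters are instantiated by numerals only, and an offset of a numeral is read as a numeral. The terms of the other sorts, and the bounds on supports, are unaffected.

Call a lawful assignment \emph{good} if it satisfies $\theta$, all $\eta[\pi]$, (I), and the conditions (S) and (T) for the sorts outside $C$, orders the numerals correctly, and equates each ground term with sort in $C$ to a numeral. Lemma~\ref{lem:order} applies to the sorts outside $C$, so Lemma~\ref{lem:realize} turns a good assignment into a model.

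Conversely, fix a model. For each $r$, apply the proof of Lemma~\ref{lem:extract} to the atoms whose numerals lie in $[-r,r]$. This gives an assignment that is good except that (I) is guaranteed only for those atoms. The values of the ground terms do not depend on $r$. Since $\A$ is countable, a subsequence of these assignments converges on every atom. Its limit is good, because each remaining condition involves finitely many atoms.

As in the proof of Theorem~\ref{thm:probe}, a good assignment exists exactly when the conditions with support in $[1,\nu]$ can be met on the atoms with that support. Such an assignment is described by finitely many truth values, the finitely many integer values of ground terms with sorts in $C$, and finitely many subsets of $\Z$. There is one subset for each predicate application with its single counter argument left open. The conditions on these data are first-order over $(\Z,<)$. Their solvability is therefore a sentence of the monadic second-order theory of $(\Z,<)$, which is decidable by B\"uchi's theorem \cite{Bu}.
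\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offset}]
The decidable cases are Lemmas~\ref{lem:unary} and~\ref{lem:mixed} and Theorem~\ref{thm:complete}.

If an edge starts at $a\in C$, let positions have sort $a$ and function values the sort at the other end. Then $\forall x\,(\Init(z)\land(z\le x\imp\Step(x,x+1)))$ is satisfiable exactly when $M$ runs forever. This gives undecidability in all three cases.

In case (c), binary predicates at $(x,y)$, $(x+1,y)$ and $(x,y+1)$ express that a set of Wang tiles tiles the plane. This is undecidable \cite{Ber}.

It remains to treat case (b) with an edge $b\to a$, where $a\in C$ and $b\notin C$. We again encode tiling. The difficulty is that the successor relation on $b$ is unavailable, so we force a depth-first search that must encounter it. Take a variable $t$ and a symbol $o$ of sort $a$, a symbol $z$ of sort $b$, and a function $f:b\to a$. All other variables have sort $b$. We use binary relations $E_t$ and $D_t$ on $b$, and one further relation per tile. Each takes $t$ and a variable $y$ as additional arguments. For $y\ge z$ require:
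\begin{enumerate}
\item $o\le f(y)$, and $E_t(z-1,z)\Leftrightarrow o\le t\le f(y)$.
\item $E_t(p,u)\land\neg E_{t-1}(p,u)\imp\neg E_t(u,v)\land\neg D_t(u,v)$.
\item $E_t(p,u)\land\neg E_{t+1}(p,u)\land u<v\le y\imp\neg E_t(u,v)\land D_t(u,v)$.
\item $\neg D_t(u,v)\land D_{t+1}(u,v)\imp E_t(u,v)$.
\item At time $t$ each pair has exactly one tile, and tiles match along $E_t$ in each coordinate.
\end{enumerate}

Fix a model and $y\ge z$. We find nested finite intervals $I_z\supseteq\dots\supseteq I_y$ such that $I_u$ is a maximal interval of times at which $E_t(u-1,u)$ holds. Condition (1) gives $I_z$. Given $I_u$ with $u<y$, conditions (2) and (3) show that $D_t(u,u+1)$ is false at its start and true at its end, while $E_t(u,u+1)$ is false at both. By (4), $E_t(u,u+1)$ holds somewhere in between, which gives $I_{u+1}$. At any time in $I_y$, condition (5) tiles $[z,y]^2$. As $y$ is arbitrary, the plane can be tiled.

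Conversely, suppose that the plane can be tiled. For each $y\ge z$, traverse the tree of increasing sequences in $[z,y]$ that start at $z$, depth first, with one push or pop per time step. Begin at time $o$ at the root, and let $f(y)$ be the time of the final return to the root. Let $E_t$ relate consecutive entries of the current sequence, prefixed by $z-1$. Let $D_t(u,v)$ hold if $u$ is in the sequence and, since $u$ entered it, $v$ has been pushed directly onto $u$ and popped. Both relations are empty outside $[o,f(y)]$. Conditions (1)--(4) follow from the order of the traversal. Each $E_t$ is a single path, so we obtain (5) by giving a pair the tile indexed by the positions of its entries on the path, using position $0$ for entries off the path.
\end{proof}

\section{Applications}

The predicate sets listed in \cite{LB} for German's cache coherence protocol have acyclic flow graphs when clients, channel positions and control values are given separate sorts. In the version with unbounded channels, terms such as $\mathtt{ch2\_hd}(i)$ and $\mathtt{ch2\_tl}(i)-1$ give an edge from clients to positions. The term $\mathtt{ch2}(i,j)$ gives edges from both to values. No offset is applied to an index variable, and the protocol's universal axiom about sharers can be conjoined to $\eta$ without adding an edge. For any encoding of the transitions that keeps these sorts apart, Theorem~\ref{thm:complete} applies. A failed verification then means that the property is false or that the predicates are inadequate.

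Theorem~\ref{thm:offset}(a) extends the same guarantee to finite-state processes arranged in a line, with predicates that relate each process to its neighbors.

Our classifications concern classes of instances. A particular instance with a cyclic flow graph may still be provable by instantiation. We have not implemented the probe construction, and we make no claim about its performance on these examples.

\end{document}
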